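\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Weak stability and means of opposite slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Banach space has property CWO if and only if $\frac12(S-S)$ is relatively weakly open for every slice $S$ of its unit ball, and that the same holds for the closure variant. The depths of the slices may be restricted to a set $A\subset(0,1)$ exactly when $\sup A=1$. An approximate variant is decided at the origin alone and is characterised by the types on the dual space. It follows that every space with P1, or even $\overline{\mathrm{P1}}$, is Asplund and $c_0$-saturated and that its dual has the Schur property. In particular, no infinite-dimensional dual space has either property. We also show that weak stability of the unit ball does not imply norm stability, and that no fixed number of slices determines P2 or P3.
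\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a Banach space with closed unit ball $B_X$ and unit sphere $S_X$. For $f\in S_{X^*}$ and $\alpha>0$, consider the slice of depth $\alpha$ and its mean with the opposite slice,
\[
S(f,\alpha)=\{x\in B_X: f(x)>1-\alpha\},\qquad M(f,\alpha)=\tfrac12\big(S(f,\alpha)-S(f,\alpha)\big).
\]
We use real scalars. This covers complex spaces too, since the properties defined below depend only on the underlying real space. For subsets of $B_X$, the words \emph{open}, \emph{interior}, and \emph{neighbourhood} refer to the relative weak topology unless the norm is mentioned.

\begin{definition}
Let $C$ range over the finite convex combinations of non-empty open subsets of $B_X$. The space $X$ has
\begin{enumerate}[label=\textup{(\roman*)}]
\item CWO if each $C$ is open;
\item $\overline{\textup{CWO}}$ if the norm closure of each $C$ is a neighbourhood of every point of $C$;
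\item ACWO (approximate CWO) if, for each $C$ and each $\eps>0$, the set $C+\eps B_X$ contains a neighbourhood of every point of $C$.
\end{enumerate}
When $C$ ranges only over convex combinations of slices, (i) and (ii) are called P1 and $\overline{\textup{P1}}$. Properties P2 and P3 ask that each convex combination of slices have non-empty interior and meet $S_X$, respectively. A superscript $(m)$ limits the number of sets in the combination to $m$.
\end{definition}

Properties P1, P2, and P3 come from \cite{AL,HKP}, CWO from \cite{ABHLP}, and $\overline{\textup{P1}}$ from \cite{BF}. In \cite{LM}, CWO is called weak stability of the unit ball. Haller \cite[Theorem~2.2 and Corollary~2.3]{Haller} recently proved that
\[
\textup{P1}^{(2)}\iff\textup{P1}\iff\textup{CWO}\qquad\text{and}\qquad
\overline{\textup{P1}}^{(2)}\iff\overline{\textup{P1}}\iff\overline{\textup{CWO}}.
\]
This test involves two independent functionals, two depths, and an arbitrary weight.

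We show that one slice is enough. If $A\subset(0,1)$ and $\sup A=1$, then
\[
\textup{CWO}\iff M(f,\alpha)\text{ is open for all $f\in S_{X^*}$ and $\alpha\in A$},
\]
and similarly for $\overline{\textup{CWO}}$ (Theorem~\ref{thm:main}). Both statements fail whenever $\sup A<1$, already for renormings of $c_0$ (Proposition~\ref{prop:sharp}). For ACWO, it is enough to examine the sets $M(f,\alpha)$ at the origin. This leads to the dual characterisation
\[
\textup{ACWO}\iff\text{every type on $X^*$ has the form } f\mapsto d+\|f-e\|
\]
(Theorem~\ref{thm:types}).

Abrahamsen and Lima \cite[Section~3]{AL} asked which Banach spaces have P1. The answer is known for $C_0(K)$-spaces \cite{AL,HKP} and for $L_1$-preduals \cite{LM}, and $\overline{\textup{P1}}$ has been characterised for $C^*$-algebras and real $L_1$-preduals \cite{BF}. For general spaces, it is known that CWO excludes complemented copies of $\ell_1$ \cite[Section~4]{ABHLP}. We prove, for every Banach space, that
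\[
\textup{P1}\implies\overline{\textup{P1}}\implies\textup{ACWO}\implies
\begin{cases}
X^*\text{ has the Schur property},\\
X\text{ is Asplund},\\
X\text{ is $c_0$-saturated}
\end{cases}
\]
(Theorem~\ref{thm:structure} and Corollary~\ref{cor:c0}).

The last section contains two further examples. One is a weakly stable unit ball which is not norm stable; this answers a question of L\'opez-P\'erez and Medina \cite[before Lemma~3.4]{LM}. The other has $\textup{P2}^{(m)}$ but not $\textup{P3}^{(m+1)}$, for any given $m\geq2$. The case $m=2$ is in \cite[Section~3]{Haller}.

\section{P1, CWO, and a single slice}\label{sec:main}

Following \cite{Haller}, we treat CWO (the \emph{exact case}) and $\overline{\textup{CWO}}$ (the \emph{closure case}) together. For $y\in B_X$ and $\eps>0$, put $O_\eps(y)=\{y\}$ in the exact case and $O_\eps(y)=\{y'\in B_X:\|y'-y\|<\eps\}$ in the closure case. For $C\subset B_X$, let $\cl C$ be $C$ itself in the exact case and its norm closure in the closure case. Thus $y\in\cl C$ means that every $O_\eps(y)$ meets $C$. Define
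\begin{gather*}
D_\eps(y)=\{h\in X: y'\pm h\in B_X\text{ for some }y'\in O_\eps(y)\},\\
p_y(f)=\lim_{\eps\to0^+}\ \sup_{h\in D_\eps(y)}f(h)\qquad(f\in X^*).
\end{gather*}
The sets $D_\eps(y)$ are convex symmetric subsets of $B_X$ which shrink as $\eps\to0^+$. Hence $p_y$ is a seminorm and $p_y\leq\|\cdot\|$. For $f\in S_{X^*}$ and $U,V\subset B_X$, we have
\begin{align}
p_y(f)&\leq 1-f(y),\label{eq:p1}\\
p_y(f)&\geq |f(y)|+1-\alpha&&\text{if }y\in\cl M(f,\alpha),\label{eq:p2}\\
p_y(f)&\geq \tfrac12\inf_{u\in U}p_u(f)&&\text{if }y\in\cl(\tfrac12U+\tfrac12V).\label{eq:p3}
\end{align}
The first inequality is clear. For the second, observe that if $y'\pm h\in B_X$, then $y'+h\in S(f,\alpha)$ and $y'-h\in-S(f,\alpha)$ hold together exactly when $f(h)>|f(y')|+1-\alpha$. For the third, note that $\frac12D_\eps(u)\subset D_\eps(y)$ whenever $u,v\in B_X$ and $\frac12(u+v)\in O_{\eps/2}(y)$.

Let $(x_\nu)$ be a net in $B_X$ converging weakly to $x$. If $(p_{x_\nu})$ converges pointwise, we call its limit a \emph{limit seminorm at $x$}. By Tychonoff's theorem, some subnet always has a limit seminorm. Given $h$ with $x\pm h\in B_X$, we say that $(x_\nu)$ \emph{splits along $h$} if, for all neighbourhoods $U$ of $x+h$ and $V$ of $x-h$, eventually $x_\nu\in\cl(\frac12U+\frac12V)$.

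The first lemma is a form of the finite-dimensional separation argument in \cite[Section~2]{Haller}.

\begin{lemma}\label{lem:sep}
Let a net $(x_\nu)$ in $B_X$ converge weakly to $x$ and have limit seminorm $\psi$. If $x\pm h\in B_X$ and $f(h)\leq\psi(f)$ for all $f\in X^*$, then $(x_\nu)$ splits along $h$.
\end{lemma}

\begin{proof}
Given $U$ and $V$, choose a bounded linear map $T\colon X\to\ell_2^n$ such that, for $y\in B_X$,
\[
\|T(y-x-h)\|<3\implies y\in U,\qquad \|T(y-x+h)\|<3\implies y\in V.
\]
The functions $p_{x_\nu}$ are $1$-Lipschitz, so they converge uniformly on the compact set $K=T^*(S_{\ell_2^n})$. Hence, eventually, $\|T(x_\nu-x)\|<1$ and $p_{x_\nu}(f)>f(h)-1$ for all $f\in K$.

Fix such a $\nu$ and any $\eps>0$ with $\eps\|T\|<1$. No functional separates the convex set $T(D_\eps(x_\nu))$ from the open ball of radius $1$ about $Th$. So there are $y'\in O_\eps(x_\nu)$ and $h'$ with $y'\pm h'\in B_X$ and $\|T(h'-h)\|<1$. Then $y'+h'\in U$ and $y'-h'\in V$. Thus $x_\nu\in\cl(\frac12U+\frac12V)$.
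\end{proof}

Next, a maximum principle turns arbitrarily short splittings into full ones. The use of semicontinuous envelopes is in the spirit of the theory of stable compact convex sets \cite{OB,Ves}.

\begin{lemma}\label{lem:max}
Let $u,v\in B_X$ and $x(t)=tu+(1-t)v$. Suppose that, for each $t\in(0,1)$, every net in $B_X$ converging weakly to $x(t)$ has a subnet which splits along $\delta(u-v)$ for some $0<\delta<\min\{t,1-t\}$. Then $\cl(\lambda U+(1-\lambda)V)$ is a neighbourhood of $x(\lambda)$ for all $\lambda\in(0,1)$ and all neighbourhoods $U$ of $u$ and $V$ of $v$.
\end{lemma}

\begin{proof}
Choose a weakly continuous seminorm $q$ on $X$ such that $\{y\in B_X:q(y-u)<1\}\subset U$ and $\{y\in B_X:q(y-v)<1\}\subset V$. For $y\in B_X$ and $s\in[0,1]$, let
\[
\rho(y,s)=\sup_{\eps>0}\ \inf\big\{s\,q(a-u)+(1-s)\,q(b-v)\big\},
\]
where the infimum is over all $a,b\in B_X$ with $sa+(1-s)b\in O_\eps(y)$. Taking $a=b=y$ gives
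\begin{equation}\label{eq:rho1}
0\leq\rho(y,s)\leq s\,q(y-u)+(1-s)\,q(y-v).
\end{equation}
Moreover, if $U_\pm\subset B_X$, $y\in\cl(\frac12U_++\frac12U_-)$, and $s_\pm=s\pm\delta\in(0,1)$, then
\begin{equation}\label{eq:rho2}
\rho(y,s)\leq\tfrac12\sup_{U_+}\rho(\cdot,s_+)+\tfrac12\sup_{U_-}\rho(\cdot,s_-).
\end{equation}
To see this, pick $u_\pm\in U_\pm$ whose mean lies in $O_{\eps/2}(y)$. If $s_\pm a_\pm+(1-s_\pm)b_\pm\in O_{\eps/2}(u_\pm)$, then the points
\[
a=\frac{s_+a_++s_-a_-}{2s},\qquad b=\frac{(1-s_+)b_++(1-s_-)b_-}{2(1-s)}
\]
of $B_X$ satisfy $sa+(1-s)b\in O_\eps(y)$. Now \eqref{eq:rho2} follows from the convexity of $q$.

Let $R(t)$ be the infimum of $\sup_G\rho$ over the neighbourhoods $G$ of $(x(t),t)$ in $B_X\times[0,1]$. The function $R$ is upper semicontinuous, and $R(0)=R(1)=0$ by \eqref{eq:rho1}. Suppose that its maximum is positive, and let $t\in(0,1)$ be the largest point at which it is attained. Choose a net $(x_\nu,s_\nu)\to(x(t),t)$ with $\rho(x_\nu,s_\nu)\to R(t)$. We may assume that $(x_\nu)$ splits along $\delta(u-v)$, with $\delta$ as in the hypothesis.

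Given $\gamma>0$, take neighbourhoods $U_\pm\times J_\pm$ of $(x(t\pm\delta),t\pm\delta)$ on which $\rho<R(t\pm\delta)+\gamma$. Eventually $x_\nu\in\cl(\frac12U_++\frac12U_-)$ and $s_\nu\pm\delta\in J_\pm\cap(0,1)$. Applying \eqref{eq:rho2} and letting $\gamma\to0$, we obtain
\[
R(t)\leq\tfrac12R(t+\delta)+\tfrac12R(t-\delta)<R(t),
\]
a contradiction.

Hence $R=0$. The set $\{y\in B_X:\rho(y,\lambda)<\min\{\lambda,1-\lambda\}\}$ is therefore a neighbourhood of $x(\lambda)$. By the choice of $q$, it is contained in $\cl(\lambda U+(1-\lambda)V)$.
\end{proof}

It remains to produce short splittings from the sets $M(f,\alpha)$.

\begin{lemma}\label{lem:short}
Let $\dim X\geq2$, and let $A\subset(0,1)$ satisfy $\sup A=1$. Suppose that $\cl M(f,\alpha)$ is a neighbourhood of every point of $M(f,\alpha)$ whenever $f\in S_{X^*}$ and $\alpha\in A$. If $\psi$ is a limit seminorm at $x$ and $x\pm h\in B_X$, then there is $\delta>0$ such that $\delta f(h)\leq\psi(f)$ for all $f\in X^*$.
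\end{lemma}

\begin{proof}
We first record two facts about an arbitrary limit seminorm $\varphi$ at an arbitrary point $y\in B_X$. Suppose that $\|f\|=1$, $\alpha\in A$, $y\pm k\in B_X$, and $f(k)>|f(y)|+1-\alpha$. Then $y\in M(f,\alpha)$, so the hypothesis and \eqref{eq:p2} give $\varphi(f)\geq|f(y)|+1-\alpha$. Since $\sup A=1$, it follows that, for every $f\in X^*$,
\begin{equation}\label{eq:star}
y\pm k\in B_X\text{ and }f(k)>|f(y)|\implies\varphi(f)>|f(y)|.
\end{equation}
Letting $k$ range over $(1-\|y\|)B_X$, we also get
\begin{equation}\label{eq:starstar}
\|y\|<\alpha\in A\text{ and }f(y)=0\implies\varphi(f)\geq(1-\alpha)\|f\|.
\end{equation}

Assume first that $\|x\|=1$, and choose $g\in S_{X^*}$ with $g(x)=1$. Then $g(h)=0$, and $\psi(g)=0$ by \eqref{eq:p1}. Suppose that $\psi(f)<f(h)$ for some $f$. Adding a multiple of $g$ to $f$ changes neither side, so we may assume that $f(x)=\psi(f)$. This contradicts \eqref{eq:star}. Thus $\delta=1$ works.

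Now let $\|x\|<1$. It suffices to show that $\psi$ is equivalent to the norm of $X^*$. Suppose that it is not. By \eqref{eq:starstar}, the two are equivalent on $\{f:f(x)=0\}$. Hence $x\neq0$ and $\inf\{\psi(f):f(x)=1\}=0$. By \eqref{eq:starstar} again, a minimising sequence is Cauchy. So there is $f_0$ with
\[
f_0(x)=1\qquad\text{and}\qquad\psi(f_0)=0.
\]

Let $H=\{y\in X:\|y\|<1,\ f_0(y)=1\}$, and let $Z$ be the set of $y\in H$ at which some limit seminorm vanishes on $f_0$. Equivalently, $\inf_{u\in U}p_u(f_0)=0$ for every neighbourhood $U$ of $y$. Then $Z$ is closed in $H$ and contains $x$.

We claim that $Z$ is also norm open in $H$. Let $y\in Z$, and take a net converging weakly to $y$ whose limit seminorm $\varphi$ vanishes on $f_0$. Choose $\alpha\in A$ with $\alpha>\|y\|$. If $k\in\ker f_0$ and $\|k\|\leq1-\alpha$, then $y\pm k\in H$, and \eqref{eq:starstar} gives
\[
\varphi(f)=\varphi(f-f(y)f_0)\geq(1-\alpha)\|f-f(y)f_0\|\geq f(k)\qquad(f\in X^*).
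\]
By Lemma~\ref{lem:sep}, the net splits along $k$, and \eqref{eq:p3} shows that $y+k\in Z$. This proves the claim. Since $H$ is convex, $Z=H$.

As $\dim X\geq2$, there is $w\in S_X$ with $f_0(w)=1$. Choose $g\in S_{X^*}$ with $g(w)=1$, and put
\[
y=\tfrac12(w+x),\qquad f=g-f_0,\qquad\sigma=1-g(x)>0.
\]
Then $f(w)=0$ and $f(x)=-\sigma$. Since $y\in H=Z$, there is a limit seminorm $\varphi$ at $y$ with $\varphi(f_0)=0$. By \eqref{eq:p1},
\[
\varphi(f)=\varphi(g)\leq1-g(y)=\sigma/2=|f(y)|.
\]
Let $k=\frac12(w-x)-s(w+x)$. For small $s>0$, both $y+k=(1-s)w-sx$ and $y-k=sw+(1+s)x$ lie in $B_X$, while $f(k)=\sigma/2+s\sigma>|f(y)|$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space, and let $A\subset(0,1)$ satisfy $\sup A=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ has \textup{CWO} if and only if $M(f,\alpha)$ is open for all $f\in S_{X^*}$ and $\alpha\in A$.
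\item $X$ has $\overline{\textup{CWO}}$ if and only if, for all $f\in S_{X^*}$ and $\alpha\in A$, the norm closure of $M(f,\alpha)$ is a neighbourhood of every point of $M(f,\alpha)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only sufficiency needs proof, and we may assume that $\dim X\geq2$. Let $u,v\in B_X$, $t\in(0,1)$, and $h=\min\{t,1-t\}(u-v)$. Any net in $B_X$ converging weakly to $tu+(1-t)v$ has a subnet with a limit seminorm. By Lemmas~\ref{lem:short} and~\ref{lem:sep}, this subnet splits along $\delta h$ for all small $\delta>0$. Lemma~\ref{lem:max} now shows that $\cl C$ is a neighbourhood of every point of $C$ whenever $C$ is a convex combination of two open sets.

The general case follows by induction. Write $C=\lambda U+(1-\lambda)C'$, where $C'$ is a combination of fewer open sets. Then $\cl C'$ is a neighbourhood of every point of $C'$, and Lemma~\ref{lem:max} applies to $\cl(\lambda U+(1-\lambda)\cl C')=\cl C$.
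\end{proof}

\begin{remark}
Each $M(f,\alpha)$ is a convex combination of two slices. Hence Theorem~\ref{thm:main} contains \cite[Theorem~2.2 and Corollary~2.3]{Haller}.
\end{remark}

\section{The approximate version of CWO}

By a \emph{type} on $X^*$ we mean a function $\tau(f)=\lim_\nu\|g_\nu-f\|$, where $(g_\nu)$ is a bounded net in $X^*$ for which all these limits exist (cf.\ \cite{KM}). Every bounded net has a subnet which generates a type. The convergence is uniform on norm compact sets. Consequently,
\begin{equation}\label{eq:dist}
\lim_\nu\dist(g_\nu,G)=\inf_G\tau
\end{equation}
for every finite-dimensional affine subspace $G$ of $X^*$.

\begin{lemma}\label{lem:cone}
Let $Y$ be a Banach space, let $\tau\colon Y\to[0,\infty)$ be $1$-Lipschitz, and put $d=\inf\tau$. If
\[
\tau(e_1)+\tau(e_2)\geq\|e_1-e_2\|+2d\qquad(e_1,e_2\in Y),
\]
then there is $e\in Y$ such that $\tau(f)=d+\|f-e\|$ for all $f\in Y$.
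\end{lemma}

\begin{proof}
A minimising sequence is Cauchy, so $\tau(e)=d$ for some $e$. The hypothesis then gives $\tau(f)\geq d+\|f-e\|$, and the Lipschitz condition gives the reverse inequality.
\end{proof}

\begin{theorem}\label{thm:types}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has \textup{ACWO}.
\item For all $f\in S_{X^*}$ and $\eps>0$, the set $M(f,\eps)+\eps B_X$ contains a neighbourhood of $0$ in $B_X$.
\item For all $f\in X^*$ and $\eps>0$, there is a finite-dimensional subspace $E=E(f,\eps)$ of $X^*$ such that, for every $g\in X^*$,
\[
\tfrac12\big(\|g+f\|+\|g-f\|\big)\geq\|f\|+\dist(g,E)-\eps(\|f\|+\|g\|).
\]
\item Every type on $X^*$ has the form $f\mapsto d+\|f-e\|$ with $d\geq0$ and $e\in X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) holds because $0\in M(f,\eps)$.

(ii)$\implies$(iii). We may assume that $\|f\|=1$. There is a finite-dimensional $E\subset X^*$ whose pre-annihilator satisfies $B_X\cap E_\perp\subset M(f,\eps)+\eps B_X$. Write $y\in B_X\cap E_\perp$ as $\frac12(a+b)+\eps z$ with $a,-b\in S(f,\eps)$ and $z\in B_X$. Then
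\begin{align*}
g(y)&=\tfrac12(g+f)(a)+\tfrac12(g-f)(b)-\tfrac12f(a-b)+\eps g(z)\\
&\leq\tfrac12\big(\|g+f\|+\|g-f\|\big)-(1-\eps)+\eps\|g\|.
\end{align*}
The supremum of the left-hand side over $y$ is $\dist(g,E)$.

(iii)$\implies$(iv). Let $(g_\nu)$ generate $\tau$, and let $e_1,e_2\in X^*$. Apply (iii) to $f=\frac12(e_1-e_2)$ and $g=g_\nu-\frac12(e_1+e_2)$. Take the limit in $\nu$ using \eqref{eq:dist}, and then let $\eps\to0$. This gives $\tau(e_1)+\tau(e_2)\geq\|e_1-e_2\|+2\inf\tau$, so Lemma~\ref{lem:cone} applies.

(iv)$\implies$(i). Suppose that ACWO fails. Then there are a convex combination $C=\sum_{i=1}^n\lambda_iU_i$ of open sets, a point $x=\sum_i\lambda_iu_i$ with $u_i\in U_i$, a number $\eps>0$, and a net $(x_\nu)$ in $B_X$ converging weakly to $x$ with $\dist(x_\nu,C)\geq\eps$. Shrinking the $U_i$, we may assume that
\[
U_i=\{y\in B_X:q(y-u_i)<2\},\qquad q(z)=\max_{f\in K}f(z),
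\]
where $K$ is the absolutely convex hull of a finite subset of $X^*$. By separation, there are $g_\nu\in S_{X^*}$ with
\[
g_\nu(x_\nu)\geq\eps+\sum_{i=1}^n\lambda_i\sup_{U_i}g_\nu.
\]
Passing to a subnet, we may assume that $(g_\nu)$ generates a type $d+\|\cdot-e\|$.

If $y\in B_X\setminus U_i$, then $g_\nu(y)-q(y-u_i)\leq-1\leq g_\nu(u_i)$. Together with the minimax theorem, this gives
\[
\sup_{U_i}g_\nu\geq\sup_{y\in B_X}\big(g_\nu(y)-q(y-u_i)\big)=\min_{f\in K}\big(\|g_\nu-f\|+f(u_i)\big).
\]
The right-hand side converges to $\min_{f\in K}(d+\|f-e\|+f(u_i))$, which is at least $d+e(u_i)$. Hence $\liminf_\nu g_\nu(x_\nu)\geq\eps+d+e(x)$. This is impossible, since $g_\nu(x_\nu)\leq\|g_\nu-e\|+e(x_\nu)\to d+e(x)$.
\end{proof}

\begin{remark}
The identity in (iv) is the one that describes Lima's semi-$L$-summands \cite{Lima}. The point $e$ need not be the weak-star limit of the net, as $X=c$ shows. Requiring it to be so gives the net version of property $(m_1^*)$ of Kalton and Werner \cite{KW}.
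\end{remark}

\section{Isomorphic consequences of P1 and \texorpdfstring{$\overline{\text{P1}}$}{its closure variant}}

A real Banach space is \emph{polyhedral} if the unit ball of each of its finite-dimensional subspaces is a polytope. We use three known theorems.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If $X$ is separable and $X^*$ contains a copy of $\ell_1(\Gamma)$ with $\Gamma$ uncountable, then $X$ contains a copy of $\ell_1$ and $X^*$ contains a copy of $L_1[0,1]$ (Pe\l czy\'nski and Hagler \cite{Pel,Hag}; see also \cite{Ros}).
\item Every separable subspace of $X$ lies in a closed separable subspace $Y$ which admits a linear norm-preserving extension operator $Y^*\to X^*$ (see \cite{SY}).
\item Every infinite-dimensional polyhedral Banach space contains a copy of $c_0$ (Fonf \cite{Fonf}).
\end{enumerate}

\begin{theorem}\label{thm:structure}
If $X$ has \textup{ACWO}, then
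\begin{enumerate}[label=\textup{(\alph*)}]
\item $X^*$ has the Schur property;
\item $X$ is an Asplund space;
\item every closed separable subspace of $X$ has an equivalent polyhedral norm.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $(g_n)$ is a normalised weakly null sequence in $X^*$. Along a free ultrafilter $\mathcal U$, it generates a type $d+\|\cdot-e\|$. No subsequence converges in norm, so $d>0$. Put $k_n=(g_n-e)/d$. Then
\[
\lim_{\mathcal U}\|f+tk_n\|=\|f\|+|t|\qquad(f\in X^*,\ t\in\mathbb R),
\]
uniformly on compact sets. We can therefore choose $n_1<n_2<\dotsb$ such that $\|f+tk_{n_j}\|\geq(1-2^{-j})(\|f\|+|t|)$ for all $t$ and all $f\in\operatorname{span}\{k_{n_i}:i<j\}$. Then $(k_{n_j})$ is equivalent to the unit vector basis of $\ell_1$. This is impossible, since it converges weakly.

For (b) and (c), we first reduce to the separable case. Let $Y$ be as in (T2). Then $Y^*$ is isometric to the range of a norm-one projection $Q$ on $X^*$. By passing to a subnet, any type on $QX^*$ extends to a type $\tau=d+\|\cdot-e\|$ on $X^*$ generated by a net in $QX^*$. Then $\tau(Qe)\leq\tau(e)$, so $Qe=e$. By Theorem~\ref{thm:types}, $Y$ has ACWO. Since a space is Asplund exactly when its separable subspaces have separable duals, we may assume from now on that $X$ is separable.

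(b) Suppose that $X^*$ is not separable. We claim that, for each separable subspace $G\subset X^*$, there is $k\in S_{X^*}$ with
\begin{equation}\label{eq:Lorth}
\|f+k\|=\|f\|+1\qquad(f\in G).
\end{equation}
After countably many enlargements, we may assume that $G$ is closed and contains the spaces $E(f,1/n)$ from Theorem~\ref{thm:types}(iii), for all $n$ and all $f$ in a dense subset of $G$. Then
\[
\tfrac12\big(\|g+f\|+\|g-f\|\big)\geq\|f\|+\dist(g,G)\qquad(f\in G,\ g\in X^*).
\]
Fix $g_0\notin G$ and put $d=\dist(g_0,G)$. The last inequality shows that Lemma~\ref{lem:cone} applies to the function $f\mapsto\|g_0-f\|$ on $G$. So there is $e\in G$ with $\|g_0-f\|=d+\|f-e\|$ for all $f\in G$. Then $k=(g_0-e)/d$ satisfies \eqref{eq:Lorth}.

By transfinite induction, the claim gives an isometric copy of $\ell_1(\omega_1)$ in $X^*$. By (T1), $X^*$ contains $L_1[0,1]$, which contradicts (a).

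(c) By (b), there are finite-dimensional subspaces $\{0\}=E_1\subset E_2\subset\dotsb$ with dense union in $X^*$. Define
\[
N(g)=\sum_{n=1}^\infty2^{-n}\dist(g,E_n),\qquad K=\{g\in X^*:N(g)\leq1\},
\]
and put $|x|=\sup_{g\in K}g(x)$ for $x\in X$. For $g\neq0$, we have $\frac12\|g\|\leq N(g)<\|g\|$. Hence
\begin{equation}\label{eq:strict}
\|x\|<|x|\leq2\|x\|\qquad(x\neq0).
\end{equation}
We claim that, for each $\delta\in(0,1)$, there is a finite set $F\subset K$ such that
\begin{equation}\label{eq:finite}
\|x\|\leq(1-\delta)|x|\implies\max_{g\in F}|g(x)|\geq(1-\delta)|x|.
\end{equation}
Otherwise, for every non-empty finite $F\subset K$, there are $x_F\in X$ and $g_F\in K$ with
\[
|x_F|=1,\quad\|x_F\|\leq1-\delta,\quad\max_{g\in F}|g(x_F)|<1-\delta,\quad g_F(x_F)>1-\delta/2.
\]
Direct the sets $F$ by inclusion, and pass to a subnet along which $(g_F)$ generates a type $d+\|\cdot-e\|$. By \eqref{eq:dist}, $\dist(g_F,E_n)\to d+\dist(e,E_n)$ for every $n$. Since the net is bounded,
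\[
d+N(e)=\lim N(g_F)\leq1.
\]
If $e\neq0$, then eventually $e/N(e)\in F$. So, in any case, eventually $e(x_F)\leq(1-\delta)N(e)$, and
\[
g_F(x_F)\leq(1-\delta)\big(\|g_F-e\|+N(e)\big)\to(1-\delta)\big(d+N(e)\big)\leq1-\delta.
\]
This contradiction proves the claim.

We finish with the standard rescaling used in polyhedral renormings. Let $F_j$ satisfy \eqref{eq:finite} for $\delta_j=1/(j+1)$, and put
\[
\|x\|_0=\sup_{j\geq1}\,(1-\delta_j)^{-2}\max_{g\in F_j}|g(x)|.
\]
Let $x\neq0$. By \eqref{eq:strict} and \eqref{eq:finite}, $|x|<\|x\|_0\leq4|x|$. Choose $J$ with $(1-\delta_J)^{-2}|x|<\|x\|_0$. This inequality persists on a norm neighbourhood of $x$, and there only the terms with $j<J$ contribute to the supremum. Thus, away from the origin, the equivalent norm $\|\cdot\|_0$ is locally a maximum of finitely many functionals. By compactness of finite-dimensional spheres, it is polyhedral.
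\end{proof}

\begin{corollary}\label{cor:c0}
Let $X$ have \textup{P1}, $\overline{\textup{P1}}$, or merely \textup{ACWO}. Then $X$ contains no copy of $\ell_1$, and every closed infinite-dimensional subspace of $X$ contains a copy of $c_0$. No such subspace is isomorphic to a dual space.
\end{corollary}

\begin{proof}
Each hypothesis implies condition (ii) of Theorem~\ref{thm:types}. The first two assertions therefore follow from Theorem~\ref{thm:structure} and (T3). A dual space containing $c_0$ contains $\ell_\infty$ \cite{BP}, and hence $\ell_1$.
\end{proof}

\begin{remark}
The corollary holds for complex spaces as well, because in either scalar field a space contains $c_0$ exactly when it contains a divergent weakly unconditionally Cauchy series \cite{BP}. It also applies to spaces with property CWO-$B$ of \cite{ABHLP}, that is, CWO at the points of the open unit ball.
\end{remark}

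\section{Sharpness and separation of the properties}

In the first two examples, we use Lemma~\ref{lem:max} in the exact case. Call a point $x\in B_X$ \emph{regular} if $B_X\cap W=B'\cap W$ for some weakly open $W\subset X$ containing $x$ and the unit ball $B'$ of some equivalent norm with CWO.

Suppose that $x$ is regular and $x\pm h\in B_X$. Then every net in $B_X$ converging weakly to $x$ splits along $\delta h$ for all small $\delta>0$. Indeed, $x\pm\delta h\in W$, small neighbourhoods of these points in $B_X$ are also neighbourhoods in $B'$, and the net is eventually in $B'$.

Below, $B'$ will be the unit ball of $F\oplus_\infty c$, where $F$ is finite-dimensional and polyhedral. Both summands have CWO \cite[Propositions~2.2 and~3.5, Theorem~2.5]{ABHLP}. So does the sum, since its unit ball is the product of their unit balls. We write $\one=(1,1,\dotsc)\in c$.

\begin{proposition}\label{prop:sharp}
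For every $\alpha_0\in(0,1)$, there is a space $X$ isomorphic to $c_0$ which fails $\overline{\textup{P1}}$, although $M(f,\alpha)$ is open for all $f\in S_{X^*}$ and $0<\alpha\leq\alpha_0$.
\end{proposition}

\begin{proof}
Put $\eta=1-\alpha_0$. For $y\in c$ and $n\geq2$, let
\[
a_n(y)=n\sum_{k<n}(1-y_k)+\frac\eta2(1+y_n).
\]
Equip $X=c\times\mathbb R$ with the unit ball
\[
B_X=\big\{(y,t)\in B_c\times[-1,1]:|t|\leq\min\{a_n(y),a_n(-y)\}\text{ for all }n\geq2\big\}.
\]
This set is closed, convex, and symmetric, and it contains $\frac12B_c\times[-1,1]$. Hence $X$ is isomorphic to $c_0$.

Let $(y,t)\in B_X$ with $y\neq\pm\one$. There are $j,k$ and $\gamma>0$ with $1-y_j>\gamma$ and $1+y_k>\gamma$. On the weakly open set defined by these two inequalities, the constraints with $n>\max\{j,k,1/\gamma\}$ are redundant. The remaining $a_n$ involve only finitely many coordinates, so $(y,t)$ is regular.

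Let $\alpha\leq\alpha_0$, $u\in S(f,\alpha)$, and $v\in-S(f,\alpha)$. Then $\|u-v\|>2\eta$. Suppose that an inner point of the segment $[u,v]$ has first component $\pm\one$. This is an extreme point of $B_c$, so $u$ and $v$ have the same first component. Since $a_n(\one)=\eta$, we get $\|u-v\|\leq2\eta$, a contradiction. Thus all inner points of $[u,v]$ are regular. By Lemma~\ref{lem:max}, $M(f,\alpha)$ is a neighbourhood of $\frac12(u+v)$. So $M(f,\alpha)$ is open.

Finally, let $f(y,t)=t$ and $C=M(f,1-\eta/2)$. Since $(\one,\pm\eta)\in B_X$, we have $(\one,0)\in C$. Each $a_n$ is affine and exceeds $\eta/2$ on both slices, so $a_n(y)\geq\eta/2$ for all $(y,t)$ in the norm closure of $C$. The points $(\one-2e_n,0)\in B_X$ converge weakly to $(\one,0)$, and $a_n(\one-2e_n)=0$. Hence $X$ fails $\overline{\textup{P1}}$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:types}, this space has ACWO. Together with \cite[Proposition~4.1]{Haller}, it shows that CWO, $\overline{\textup{CWO}}$, and ACWO are three different properties.
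\end{remark}

The ball $B_X$ is \emph{norm stable} if convex combinations of its relatively norm open subsets are relatively norm open.

\begin{proposition}\label{prop:norm}
There is a space isomorphic to $c_0$ which has \textup{CWO} and whose unit ball is not norm stable.
\end{proposition}

\begin{proof}
In $\ell_2^2$, let $v=(1,0)$ and $v_n=(\cos\frac1n,\sin\frac1n)$, and put
\[
a_n(y)=\min\Big\{1,\frac{1-|v_n\cdot y|}{1-v_n\cdot v}\Big\}.
\]
For each $y$ in the unit disc, $a_n(y)=1$ for all large $n$. This holds uniformly on every disc of radius less than $1$ centred at the origin. Equip $X=\ell_2^2\times c$ with the equivalent norm whose unit ball is
\[
B_X=\{(y,t):\|y\|_2\leq1,\ |t_n|\leq a_n(y)\text{ for all }n\}.
\]
Every $(y,t)\in B_X$ with $\|y\|_2<1$ is regular.

Let $x=(y,t)$ with $\|y\|_2=1$, and let $x\pm h\in B_X$. Then $h=(0,k)$ and $|k_n|\leq a_n(y)-|t_n|$. For $(y',t')\in B_X$, put $r_n=a_n(y')-|t'_n|$, and let $k'_n$ be the point of $[-r_n,r_n]$ nearest to $k_n$. Since $r_n\to1-|\lim t'|$, we have $k'\in c$, and $(y',t'\pm k')\in B_X$. As $(y',t')\to x$ weakly, $k'_n\to k_n$ for every $n$ and $\lim k'\to\lim k$, so $k'\to k$ weakly. Thus every net in $B_X$ converging weakly to $x$ splits along $h$. By Lemma~\ref{lem:max} and Theorem~\ref{thm:main}, $X$ has CWO.

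The sets $U_\pm=\{(y,t)\in B_X:\|t\mp\one\|_\infty<1\}$ are relatively norm open and contain $(v,\pm\one)$. Hence $(v,0)\in\frac12U_++\frac12U_-$. If $(v_n,0)$ is the mean of two points $(y,t)$ of $B_X$, then both have $y=v_n$, and therefore $t_n=0$. So $(v_n,0)\notin\frac12U_++\frac12U_-$, although $(v_n,0)\to(v,0)$ in norm.
\end{proof}

Finally, Theorem~\ref{thm:main} has no analogue for P2 or P3 with any fixed number of slices. For $m=2$, the norm below is the one used in \cite[Section~3]{Haller}.

\begin{proposition}
For every $m\geq2$, there is a space isomorphic to $c_0$ with $\textup{P2}^{(m)}$ but without $\textup{P3}^{(m+1)}$.
\end{proposition}

\begin{proof}
On $\mathbb R^{m+1}$, let $N_j(a)=\frac12|a_j|+\sum_{i\neq j}|a_i|$ and $N=\max_jN_j$. For $z\in c_0^{m+1}$, write $|z|=(\|z_i\|)_i$. Let $Z$ and $Z_j$ be $c_0^{m+1}$ with the norms $N(|z|)$ and $N_j(|z|)$, so that $B_Z\subset B_{Z_j}$.

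Each $Z_j$ is isometric to a finite $\ell_1$-sum of copies of $c_0$, and so has P2. Indeed, $c_0$ has P1 \cite{AL}, and $\ell_1$-sums preserve both P3 and the property that norm-one points of convex combinations of slices are interior points \cite[Proposition~2.2 and Theorem~2.3]{HKP}.

For $a\geq0$, we have $N(a)=(m+\frac12)\min a+\sum_i(a_i-\min a)$. Hence the positive part of the unit ball of $N$ is the convex hull of $0,e_1,\dotsc,e_{m+1}$, and $(1,\dotsc,1)/(m+\frac12)$. Let $S_1,\dotsc,S_m$ be slices of $B_Z$. In each of them, choose a point $z$ for which $a=|z|$ is one of the non-zero vertices. Some $e_j$ is not used. Replacing $a$ by $(1-s)a+\frac sm\sum_{i\neq j}e_i$ with small $s>0$, we find $z^k\in S_k$ such that
\[
N_j(|z^k|)=1\qquad\text{and}\qquad\|z^k_j\|<\|z^k_i\|\quad(i\neq j).
\]
Each $\|z_i\|$ is weakly lower semicontinuous, so the map $z\mapsto|z|$ on $B_{Z_j}$ is weakly continuous at the points of $S_{Z_j}$. The norms of $Z$ and $Z_j$ therefore agree on a neighbourhood of $z^k$ in $B_{Z_j}$. Hence $S_k$ contains a non-empty open subset of $B_{Z_j}$.

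By Bourgain's lemma \cite[Lemma~II.1]{GGMS}, every convex combination of the $S_k$ contains a convex combination of slices of $B_{Z_j}$, and thus a non-empty open subset of $B_{Z_j}$. This subset is open in $B_Z$ as well. So $Z$ has $\textup{P2}^{(m)}$.

Now fix $f\in S_{c_0^*}$, and let $T_i=\{z\in B_Z:f(z_i)>1-\alpha\}$ for $i=1,\dotsc,m+1$. On $T_i$, we have $\|z_l\|<\alpha$ for $l\neq i$. Every point of the mean of these $m+1$ slices therefore has norm at most $(m+\frac12)(1+m\alpha)/(m+1)$, which is less than $1$ for small $\alpha$.
\end{proof}

\end{document}
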